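\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\KR}{\mathcal{KR}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[The first Steklov eigenvalue of surfaces with many holes]{Asymptotic analysis on the first Steklov eigenvalue\\ of surfaces with many holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

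\begin{abstract}
We study the largest normalized first Steklov eigenvalue $\Sigma_1(N_n)$ of the surface $N_n$ obtained by removing $n$ discs from a closed surface $M$. It is known to converge to the largest normalized first Laplace eigenvalue $\La_1(M)$. For every $M$ we prove that
\[
\La_1(M)-\Sigma_1(N_n)\sim\frac{\La_1(M)^2}{4\pi}\,\frac{\ln n}{n},
\]
which answers a question of Karpukhin and Stern. In genus zero we also compute the next term, and we describe the size and the location of the holes. They behave like point vortices which asymptotically minimize the Kirchhoff-Routh function of the sphere. As an application, we expand the area of the associated free boundary minimal surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $M$ be a closed connected surface, orientable or not, and let $N_n$ be the compact surface obtained by removing from $M$ the interiors of $n$ disjoint closed discs. For a Riemannian metric $h$ on $N_n$, we denote by $\sigma_1(h)$ the first positive eigenvalue of the \emph{Steklov problem}
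\[
\begin{cases}
\Delta_h u=0,&\text{in }N_n,\\
\pa_\nu u=\sigma u,&\text{on }\pa N_n,
\end{cases}
\]
and we set
\[
\bar\sigma_1(h):=\sigma_1(h)\,\mathrm{Length}_h(\pa N_n),\qquad \Sigma_1(N_n):=\sup_h\bar\sigma_1(h).
\]
The corresponding quantity for the closed surface is
\[
\La_1(M):=\sup_g\lambda_1(g)\,\mathrm{Area}_g(M),
\]
where $\lambda_1(g)$ is the first positive eigenvalue of $-\Delta_g$. We write $\La_1(M,[g])$ when the supremum is restricted to a conformal class.

Fraser and Schoen \cite{FS} showed that a metric attaining $\Sigma_1(N_n)$ gives a free boundary minimal surface of area $\frac12\Sigma_1(N_n)$ in a Euclidean unit ball. Since then, the behavior of $\Sigma_1(N_n)$ for large $n$ has received much attention. Its limit was found by Girouard and Lagac\'e and by Karpukhin and Stern.

\medskip\noindent\textbf{Theorem A} (cf. \cite{GL,KS1}).
\emph{For every closed surface $M$, it holds $\Sigma_1(N_n)\le\La_1(M)$ and $\Sigma_1(N_n)\to\La_1(M)$ as $n\to\infty$.}
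\medskip

The closest earlier result to ours concerns the rate of convergence.

\medskip\noindent\textbf{Theorem B} (cf. \cite{KS2}).
\emph{For every closed surface $M$ there is $C>0$ such that, for large $n$,
\[
\La_1(M)-\Sigma_1(N_n)\le C\frac{\ln n}{n}.
\]
If $M$ is the sphere, the projective plane, the torus or the Klein bottle, there is also $c>0$ such that}
\[
\La_1(M)-\Sigma_1(N_n)\ge c\frac{\ln n}{n}.
\]

Karpukhin and Stern left open whether the second estimate holds for all surfaces. They also asked whether $\frac n{\ln n}(\La_1(M)-\Sigma_1(N_n))$ has a limit, and what its value is. To our knowledge, this limit has not been found for any $M$. A related question comes from the computations in \cite{GL,OKO}. In genus zero, the holes of the optimal surfaces appear to be arranged like repelling charges on the sphere, and one would like to know which energy governs them.

We approach these questions with an idea taken from Gladiali, Grossi, Luo and Yan \cite{GGLY}, who count the critical points of the Kirchhoff-Routh function in a planar domain with a small hole. In their work the hole acts as one more point vortex, whose strength is tied to the logarithm of its radius. This selects an intermediate scale, and the next term of the expansion then fixes the location of the vortices. Here we regard every boundary component as a vortex, whose strength is its share of the total length. The difference $\La_1(M)-\bar\sigma_1$ turns out to be governed by the Kirchhoff-Routh energy of these vortices and by the area of the holes. No theorem of \cite{GGLY} is needed in the proofs.

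Given a metric on $N_n$, we denote by $m_1,\dots,m_n$ the lengths of the boundary components divided by the total length, so that $\sum_jm_j=1$.

\subsection{Surfaces of arbitrary topology}

Our first result answers both questions of Karpukhin and Stern.

\begin{teo}\label{t1}
For every closed surface $M$, it holds
\[
\lim_{n\to\infty}\frac{n}{\ln n}\Big(\La_1(M)-\Sigma_1(N_n)\Big)=\frac{\La_1(M)^2}{4\pi}.
\]
\end{teo}

The constant can only be reached if the length is shared evenly among the boundary components.

\begin{teo}\label{t2}
Let $h_n$ be metrics on $N_n$ with $\bar\sigma_1(h_n)=\Sigma_1(N_n)+o\big(\frac{\ln n}n\big)$. Then
\[
\sum_{j=1}^n\Big|m_j-\frac1n\Big|\to0\quad\text{as }n\to\infty.
\]
\end{teo}

\subsection{Surfaces of genus zero}

Let $\Sp^2\subset\R^3$ be the unit sphere, so that $\La_1(\Sp^2)=8\pi$ by \cite{He}. We set
\[
I:=\frac12-\ln2,\qquad \cE(n):=\min_{x_1,\dots,x_n\in\Sp^2}\ \sum_{i\ne j}\ln\frac1{|x_i-x_j|},
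\]
where the sum runs over ordered pairs. The following expansion is due to B\'etermin and Sandier.

\medskip\noindent\textbf{Theorem C} (cf. \cite{BS}).
\emph{There is a constant $C_{\log}$ such that}
\[
\cE(n)=In^2-\tfrac12n\ln n+C_{\log}\,n+o(n).
\]

The same constant appears in the Steklov problem.

\begin{teo}\label{t3}
If $M=\Sp^2$, then
\[
\Sigma_1(N_n)=8\pi-16\pi\frac{\ln n}{n}-\frac{32\pi\,(C_{\log}+I)}{n}+o\Big(\frac1n\Big).
\]
\end{teo}

To locate the holes, we introduce the \emph{Kirchhoff-Routh function} of $n$ vortices of strengths $m=(m_1,\dots,m_n)$ at distinct points $x=(x_1,\dots,x_n)$ of $\Sp^2$,
\begin{equation}\label{KR}
\KR(m,x):=\sum_{i\ne j}m_im_j\ln\frac1{|x_i-x_j|}+\frac{\ln n}2\sum_jm_j^2-I.
\end{equation}
The second term is the self-energy cut off at distance $n^{-1/2}$. For equal strengths, Theorem C says that $\min_x\KR=(C_{\log}+o(1))/n$.

By Koebe's theorem, a surface of genus zero is conformal to the complement of $n$ spherical caps $B_j$. By Hersch's lemma \cite{He}, we may assume that its boundary length measure has center of mass at the origin. Let $r_j$ be the Euclidean radius of the circle $\pa B_j$.

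\begin{teo}\label{t4}
Let $M=\Sp^2$, and let $h_n$ be metrics on $N_n$ with $\bar\sigma_1(h_n)=\Sigma_1(N_n)+o(1/n)$. Then the following results hold.
\begin{itemize}
\item[(1)] \textup{[Size]} It holds
\[
\sum_j\Big(m_j-\frac1n\Big)^2=O\Big(\frac1{n\ln n}\Big)\quad\text{and}\quad\sum_j\Big(r_j-\frac2n\Big)^2=o\Big(\frac1n\Big).
\]
\item[(2)] \textup{[Location]} There are points $p_j\in\pa B_j$ such that
\[
\KR(m,p)=\min_x\KR(m,x)+o\Big(\frac1n\Big)=\frac{C_{\log}+o(1)}n.
\]
\end{itemize}
\end{teo}

\begin{rem}
All these results are asymptotic. We do not claim that, for fixed $n$, the holes sit at an exact minimizer of the logarithmic energy. Nor do we determine the term of order $1/n$ when $M\ne\Sp^2$.
\end{rem}

\subsection{Summary and examples}\

\smallskip\noindent\textbf{(a) Low genus.}
The value of $\La_1(M)$ is $8\pi$ for the sphere, $12\pi$ for the projective plane and $8\pi^2/\sqrt3$ for the torus. The limits in Theorem \ref{t1} are therefore $16\pi$, $36\pi$ and $16\pi^3/3$.

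\smallskip\noindent\textbf{(b) The second constant.}
It is known that $\ln2-\frac34\le C_{\log}<-0.0556$, see \cite{BS,La}. Hence, in genus zero,
\[
\Sigma_1(N_n)=8\pi-16\pi\frac{\ln n}n+\frac{b+o(1)}n\quad\text{with }25<b\le8\pi.
\]

\subsection{Applications to free boundary minimal surfaces}

We say that a free boundary minimal surface in a unit ball \emph{realizes} $\Sigma_1(N_n)$ if it is parametrized by $N_n$, its coordinates are first Steklov eigenfunctions, and its boundary has length $\Sigma_1(N_n)$. In genus zero these surfaces are embedded in the three-dimensional ball. We refer to \cite{FS,KKMS} for this fact and for their existence.

\begin{cor}
Suppose that $S_n$ realizes $\Sigma_1(N_n)$. Then
\[
\mathrm{Area}(S_n)=\frac{\La_1(M)}2-\Big(\frac{\La_1(M)^2}{8\pi}+o(1)\Big)\frac{\ln n}n,
\]
and all but $o(n)$ boundary curves have length $(1+o(1))\La_1(M)/n$. In genus zero,
\[
\mathrm{Area}(S_n)=4\pi-8\pi\frac{\ln n}n-\frac{16\pi\,(C_{\log}+I)}n+o\Big(\frac1n\Big).
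\]
\end{cor}

\begin{proof}
The boundary length of $S_n$ is twice its area, so this follows from Theorems \ref{t1}, \ref{t2} and \ref{t3}.
\end{proof}

Symmetric surfaces of genus zero with many boundary components were constructed by gluing in \cite{KZ}. Energies of Coulomb type also govern the necks of minimal doublings, see \cite{CS}.

We proceed as follows. Section \ref{s2} fixes the notation and explains the ideas. The lower and upper bounds for $\Sigma_1(N_n)$ on a general surface are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} studies the Kirchhoff-Routh function with unequal strengths, and Section \ref{s6} treats genus zero. The eigenvalue expansion used for the lower bounds is proved in the Appendix.

\section{Outlines of the proofs of the main results}\label{s2}

By the uniformization theorem of Koebe, Haas and Maskit (see \cite{Ha,Ma} and \cite{KS2}), every $(N_n,h)$ is conformally diffeomorphic to the closure of
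\[
\Om=M\setminus\overline\cB,\qquad \cB=B_1\cup\dots\cup B_n,
\]
where the $B_j$ are geodesic discs with disjoint closures, for some metric $g$ of constant curvature on $M$. We call the $B_j$ the \emph{holes}, and we denote their centers by $x_j$. The normalized length becomes a probability measure $\mu$ on $\pa\Om$, with smooth positive density and $\mu(\pa B_j)=m_j$. Then $\bar\sigma_1(h)$ is the best constant $\sigma=\sigma(\Om,\mu)$ in
\begin{equation}\label{P}
\sigma\Var_\mu(u)\le\int_\Om|\nabla u|^2,\qquad \Var_\mu(u):=\int|u|^2d\mu-\Big|\int u\,d\mu\Big|^2.
\end{equation}
This inequality also holds for vector valued $u$. Conversely, every such pair $(\Om,\mu)$ comes from a metric on $N_n$.

Throughout the paper we write
\[
\La:=\La_1(M),\qquad d:=\frac{\ln n}n.
\]
The letters $c,C$ denote positive constants independent of $n$. Integrals without a measure are taken with respect to area, and $\|\cdot\|_p$ is the norm of $L^p(M)$. For a signed measure $\xi$ of total mass zero we set
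\[
\|\xi\|_*:=\sup\Big\{\int z\,d\xi:\ \|\nabla z\|_2\le1\Big\}.
\]

We use two known results on closed surfaces. In the first one, the conclusions are proved in \cite{P1,MS} under strict inequalities between the values of $\La_1$ for different topologies. These inequalities are proved in \cite{P2,KPS}.

\medskip\noindent\textbf{Theorem D} (cf. \cite{P1,MS,P2,KPS}).
{\em
\begin{itemize}
\item[(i)] There are a metric $g$ of constant curvature on $M$ and a smooth function $\rho\ge0$, with finitely many zeros and $\int\rho=1$, such that the first positive eigenvalue of $-\Delta f=\lambda\rho f$ equals $\La$.
\item[(ii)] If $M\ne\Sp^2$, then $\La>8\pi$. Moreover, every sequence of unit area metrics $g_n$ of constant curvature with $\La_1(M,[g_n])\to\La$ has a subsequence which converges smoothly, up to diffeomorphisms.
\end{itemize}}

\noindent\textbf{Theorem E} (cf. \cite{KS1}).
\emph{Fix a metric $g$ on $M$. Let $\Gamma_N$ be the set of continuous maps $a\mapsto F_a$ from the closed unit ball of $\R^{N+1}$ to $H^1(M,\R^{N+1})$ with $F_a\equiv a$ for $|a|=1$. If $N$ is large, then}
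\[
\lim_{\e\to0}\ \inf_{F\in\Gamma_N}\max_a\int_M\Big(|\nabla F_a|^2+\frac{(1-|F_a|^2)^2}{2\e^2}\Big)=\La_1(M,[g]).
\]

The rest of this section is only a guide to the proofs.

\medskip\noindent\textbf{The leading term.}
The potential of the vortices solves $-\Delta\psi=\La(\mu-\rho)$. Multiplying an eigenfunction by $1+\psi$ lowers its Rayleigh quotient by about $\|\nabla\psi\|_2^2$. The holes lower it by an amount comparable to their area, and the balance of the two effects gives radii of order $1/n$. Each vortex is screened by the others at the intermediate scale $n^{-1/2}$. Hence
\[
\|\nabla\psi\|_2^2\approx\frac{\La^2}{2\pi}\sum_jm_j^2\ln\frac{n^{-1/2}}{n^{-1}}\ge\frac{\La^2}{4\pi}\,d.
\]
Test maps of the form $(1+\psi)F$, with $F$ sphere valued, and the resulting estimates of $\mu-\rho$ in $H^{-1}$ go back to \cite{KNPS,KS2}. On a general surface the difficulty is to find a map $F$ which is both balanced and smooth. We take a rough balanced map from Theorem E and replace it by harmonic maps on small discs. This needs no nondegeneracy of the maximal metrics.

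\medskip\noindent\textbf{The next term in genus zero.}
For $M=\Sp^2$ and $\rho=\frac1{4\pi}$, the relevant energy is
\begin{equation}\label{F}
\cF(\Om,\mu):=64\pi^2\|\mu-\rho\|_*^2+4|\cB|.
\end{equation}
We show that $8\pi-\Sigma_1(N_n)$ and $\inf\cF$ agree up to $o(1/n)$. Theorem C does not apply directly to $\cF$, because the strengths $m_j$ may be unequal. We restore equal strengths by cutting off the excess of each vortex and turning it into a few new vortices, placed at random.

\section{The lower bound}\label{s3}

In this section $g$ has constant curvature, and $\rho\ge0$ is a smooth function with finitely many zeros and $\int\rho=1$. We also write $\rho$ for the corresponding measure. Let $\lambda$ be the first positive eigenvalue of $-\Delta f=\lambda\rho f$, and let $E$ be its eigenspace. We call $f\in E$ \emph{normalized} if $\int f^2\rho=1$. The uniform probability measure on $\pa B_j$ is denoted by $\varsigma_j$.

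\begin{defi}\label{reg}
A sequence of pairs $(\Om,\mu)$ is \emph{regular} if
\begin{itemize}
\item[(i)] the centers are at mutual distance at least $cn^{-1/2}$, and the radii lie in $[c/n,C/n]$;
\item[(ii)] $\mu=\sum_jm_j\varsigma_j$ with $0<m_j\le C/n$;
\item[(iii)] $\|\mu-\rho\|_*^2\le Cd$.
\end{itemize}
\end{defi}

For a regular pair, let $\psi$ solve
\[
-\Delta\psi=\lambda(\mu-\rho),\qquad\int\psi=0,
\]
so that $\|\nabla\psi\|_2=\lambda\|\mu-\rho\|_*$. We define a quadratic form on $E$ by
\[
A(f):=\lambda\int f^2\,d(\mu-\rho)+\int_M f^2|\nabla\psi|^2+2\int_\cB|\nabla f|^2.
\]

\begin{prop}\label{exp}
If $(\Om,\mu)$ is regular and $n$ is large, then
\[
\sigma(\Om,\mu)\ge\lambda-\max\{A(f):f\in E\text{ normalized}\}-C\sqrt d\,\big(\|\psi\|_2+d^{2/3}\big).
\]
\end{prop}

The proof is given in Appendix \ref{app}. The next lemma allows us to adjust the strengths.

\begin{lem}\label{rw}
Let $\mu$ be a probability measure on $\pa\Om$ with $\|\mu-\rho\|_*^2\le Cd$. Let $\varphi$ be smooth, with $\int\varphi\rho=0$ and $\|\varphi\|_{C^1}\le\frac12$. Then there is a probability measure $\mu^\varphi$ on $\pa\Om$, with density comparable to that of $\mu$, such that
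\[
\|\mu^\varphi-\mu-\varphi\rho\|_*\le C\sqrt d\,\|\varphi\|_{C^1}.
\]
If $(\Om,\mu)$ is regular and $\|\varphi\rho\|_*^2\le Cd$, then $(\Om,\mu^\varphi)$ can be taken regular.
\end{lem}

\begin{proof}
Put $\xi=\mu-\rho$, $t=\int\varphi\,d\xi$ and $\mu^\varphi=(1+\varphi)\mu/(1+t)$. Then
\[
\mu^\varphi-\mu-\varphi\rho=\varphi\xi-t\mu^\varphi.
\]
For $z$ of mean zero we have $|\int z\varphi\,d\xi|\le C\sqrt d\,\|\varphi\|_{C^1}\|\nabla z\|_2$ and $|\int z\,d\mu^\varphi|\le C\|\nabla z\|_2$. Since $|t|\le C\sqrt d\,\|\varphi\|_{C^1}$, the estimate follows.

In the regular case we also spread the mass of each circle uniformly. On $\pa B_j$ this adds a measure of mass zero, whose density with respect to $\varsigma_j$ is at most $Cn^{-2}\|\varphi\|_{C^1}$. Its integral against $z$ is at most $Cn^{-2}\|\varphi\|_{C^1}\|\nabla z\|_{L^2(B_j)}$. So the total change has norm at most $Cn^{-3/2}\|\varphi\|_{C^1}$.
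\end{proof}

Near $x_j$ we use a conformal coordinate $y$, centered at $x_j$, in which $g=(1+O(|y|^2))|dy|^2$ and $B_j=\{|y|<r_j\}$. We fix $R=c'n^{-1/2}$, with $c'$ so small that the discs $\{|y|<2R\}$ are disjoint, and we set
\begin{equation}\label{ell}
\ell_j:=\frac{\lambda m_j}{2\pi}\ln\frac{R}{\max(|y|,r_j)}\quad\text{for }|y|<R,\qquad\ell_j:=0\quad\text{elsewhere}.
\end{equation}
Then $-\Delta\ell_j=\lambda m_j(\varsigma_j-\varsigma_j^R)$, where $\varsigma_j^R$ is the uniform probability measure on $\{|y|=R\}$.

\begin{prop}\label{low}
For every closed surface, it holds $\Sigma_1(N_n)\ge\La-\big(\frac{\La^2}{4\pi}+o(1)\big)d$.
\end{prop}

\begin{proof}
Take $g$ and $\rho$ from Theorem D, so that $\lambda=\La$, and fix $\e>0$. We apply the partition theorem of \cite{GiL} to the positive density $\rho+\e/|M|$. For large $n$ it gives $n$ cells $Q_j$ of equal mass for this density, which partition $M$. Each cell has diameter at most $Cn^{-1/2}$ and contains a disc of radius $cn^{-1/2}$, whose center we call $x_j$. We take holes of radius $1/n$ at these points and $m_j=\rho(Q_j)$. Thus $0<m_j\le(1+\e)/n$.

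We have $\psi=\sum_j\ell_j+\tilde\psi$, where $-\Delta\tilde\psi=\lambda(\sum_jm_j\varsigma_j^R-\rho)$. The Poincar\'e and trace inequalities on the discs $B(x_j,Cn^{-1/2})$, which have bounded overlap, give
\[
\sum_j\Big|m_j\int z\,d\varsigma_j^R-\int_{Q_j}z\rho\Big|\le\frac Cn\sum_j\|\nabla z\|_{L^2(B(x_j,Cn^{-1/2}))}\le Cn^{-1/2}\|\nabla z\|_2.
\]
Hence $\|\nabla\tilde\psi\|_2\le Cn^{-1/2}$. Also $\|\sum_j\ell_j\|_2\le C/n$ and $\|\nabla\sum_j\ell_j\|_2^2\le Cd$. So the pair is regular and $\|\psi\|_2\le Cn^{-1/2}$.

Let $\mathcal V$ be the span of $1$ and the products of two elements of $E$. Define $\varphi\in\mathcal V$ by
\[
\int\varphi\phi\rho=-\int\phi\,d(\mu-\rho)\quad\text{for all }\phi\in\mathcal V.
\]
The right-hand side equals $\lambda^{-1}\int\psi\Delta\phi$. Hence $\|\varphi\|_{C^1}\le Cn^{-1/2}$, and $\int\varphi\rho=0$. We replace $\mu$ by $\mu^\varphi$. By Lemma \ref{rw}, this changes $\psi$ by $O(n^{-1/2})$ in $H^1$, and it makes the first term of $A(f)$ of order $\sqrt{d/n}=o(d)$. The last term of $A(f)$ is $O(1/n)$. Therefore, uniformly for normalized $f$,
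\[
A(f)=\sum_j\int f^2|\nabla\ell_j|^2+o(d)=\frac{\La^2\ln n}{4\pi}\sum_jm_j^2f(x_j)^2+o(d)\le(1+\e)\frac{\La^2}{4\pi}d+o(d),
\]
because $\sum_jm_jf(x_j)^2\to1$. The error term in Proposition \ref{exp} is $o(d)$. Letting $n\to\infty$ and then $\e\to0$, we obtain the claim.
\end{proof}

\section{The upper bound}\label{s4}

The argument of this section has three parts.
\begin{itemize}
\item We find a balanced map into a sphere and show that its energy does not concentrate.
\item We smooth this map on small discs, and deduce that most of the length lies on very small holes.
\item We test \eqref{P} with a screened potential of the vortices.
\end{itemize}

\begin{prop}\label{up}
Let $(\Om,\mu)$ be a sequence of pairs with $D:=\La-\sigma(\Om,\mu)\le Cd$, and let $\e>0$. Along a subsequence, there are sets $J\subset\{1,\dots,n\}$ such that $\sum_{j\in J}m_j\ge1-2\e$ and
\begin{equation}\label{upb}
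D\ge(1-o(1))\frac{\La^2}{4\pi}\,\ln n\sum_{j\in J}m_j^2-O\Big(\frac1n\Big).
\end{equation}
\end{prop}

\begin{proof}
We write $\sigma=\sigma(\Om,\mu)$, and we pass to subsequences when needed.

\step{Step 1. A balanced map.}
There is a map $F\in H^1(M,\Sp^N)$, with $N$ depending on $n$, such that
\begin{equation}\label{bal}
\int F\,d\mu=0,\qquad\int_M|\nabla F|^2\le\La_1(M,[g])\le\La.
\end{equation}
Indeed, for a family in $\Gamma_N$ the map $a\mapsto\int F_a\,d\mu$ is the identity on the unit sphere, so it has a zero. Take such a member of an almost optimal family in Theorem E, and pass to a weak limit as the penalization parameter tends to zero. The limit satisfies \eqref{bal}, since the trace on $\pa\Om$ is compact.

By \eqref{P} and \eqref{bal}, $\sigma\le\La_1(M,[g])$. So $D\ge0$, and by Theorem D we may assume that the metrics $g=g_n$ converge smoothly. If $M=\Sp^2$, we use the round metric and normalize $\mu$ by $\int x\,d\mu=0$. We may also assume that $\mu$ converges weakly to a probability measure $\mu_0$. All constants below are independent of $N$.

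\step{Step 2. There is no concentration.}
For $p\in M$, there are cut-off functions $0\le\chi\le1$, equal to $1$ near $p$, with arbitrarily small support and energy. If $\mu_0(\{p\})\in(0,1)$, then $u=\chi$ violates \eqref{P}.

The case $\mu_0(\{p\})=1$ is excluded by the normalization if $M=\Sp^2$. Otherwise we argue as in \cite{Ko}. Hersch's lemma gives a conformal embedding $\Phi$ of a disc around $p$ into $\Sp^2$ with $\int\chi\Phi\,d\mu=0$. Then $u=\chi\Phi$ in \eqref{P} yields $\La\le8\pi+\int|\nabla\chi|^2$, which contradicts $\La>8\pi$. Thus $\mu_0$ has no atoms.

Taking $u=(1-\chi)F$ in \eqref{P}, we get
\[
\int_{\{\chi=1\}}|\nabla F|^2\le D+\int|\nabla\chi|^2+3\La\,\mu(\operatorname{supp}\chi).
\]
Hence, given $\e_0>0$, there is $s_0>0$ such that every disc $U$ of radius at most $s_0$ satisfies, for large $n$,
\begin{equation}\label{small}
\mu(\overline U)\le\frac18,\qquad\int_U|\nabla F|^2\le\e_0.
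\end{equation}
Here and in Steps 3--5, discs other than the holes are taken in the limit metric.

\step{Step 3. Harmonic replacement.}
Let $U$ be a finite union of discs of radius at most $s_0$ with disjoint closures. Let $H$ minimize the energy among maps $M\to\Sp^N$ which agree with $F$ outside $U$, and put $e=|\nabla H|^2$. By Morrey's theorem, $H$ is smooth in $U$, where $-\Delta H=eH$. The Bochner formula gives $\Delta e\ge-Ce-2e^2$, with constants independent of $N$. If $\e_0$ is small, the $\e$-regularity estimate \cite{Sc} then gives
\[
e\le C\e_0\operatorname{dist}(\cdot,\pa U)^{-2}\quad\text{in }U.
\]
Applying interior estimates to $a\cdot H$ for unit vectors $a$, we see that the functions $e$ are locally equicontinuous in $U$.

Since $2H\cdot(F-H)=-|F-H|^2$, Hardy's inequality gives, for small $\e_0$,
\begin{equation}\label{conv}
\int|\nabla F|^2-\int|\nabla H|^2=\int_U\Big(|\nabla(F-H)|^2-e|F-H|^2\Big)\ge\frac12\int|\nabla(F-H)|^2.
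\end{equation}
This is the energy convexity of \cite{CM} for a spherical target. We now fix $\e_0$ and $s_0$.

Put $b=\int H\,d\mu=\int(H-F)\,d\mu$. We call $H$ \emph{admissible} if $\int|\nabla H|^2+2\sigma|b|^2\le\La$. By \eqref{conv}, this holds whenever
\begin{equation}\label{adm}
4\sigma|b|^2\le\int|\nabla(F-H)|^2.
\end{equation}
Suppose that $H$ is admissible, and let $\psi\in H^1$ have compact support in $U$. For $u=(1+\psi)H$ we have $|\nabla u|^2=|\nabla\psi|^2+(1+\psi)^2e$ and
\[
\Var_\mu(u)\ge1+2\int\psi\,d\mu-2|b|^2-2\Big(\int|\psi|\,d\mu\Big)^2.
\]
So \eqref{P} gives
\begin{equation}\label{key}
\int_\cB e+2\sigma\int\psi\,d\mu-2\int_\Om\psi e-\int_M\big(|\nabla\psi|^2+\psi^2e\big)-2\sigma\Big(\int|\psi|\,d\mu\Big)^2\le D.
\end{equation}
In particular, $\int_\cB e\le D$.

\step{Step 4. For every $z\in H^1(M)$ it holds}
\begin{equation}\label{str}
\Big|\int z\,d\mu\Big|\le C\|z\|_1+C\sqrt d\,\|z\|_{H^1}.
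\end{equation}

Let $U$ be a single disc of radius $s_0$. For $z\in H^1_0(U)$, \eqref{P} and \eqref{small} give
\[
\sigma\int z^2\,d\mu\le2\int|\nabla z|^2.
\]
Hence $4\sigma|b|^2\le8\mu(\overline U)\int|\nabla(F-H)|^2$, and $H$ is admissible by \eqref{adm}. On the concentric disc of half the radius we have $e\le C$. For $\psi$ supported there, the quadratic terms in \eqref{key} are bounded by $C\|\nabla\psi\|_2^2$. Replacing $\psi$ by $t\psi$ and optimizing in $t\in\R$, we find
\[
\Big|\sigma\int\psi\,d\mu-\int_\Om\psi e\Big|\le C\sqrt d\,\|\nabla\psi\|_2.
\]
A fixed partition of unity now gives \eqref{str}. In particular, $\mu_0$ has a bounded density.

\step{Step 5. Most of the length lies on very small holes.}
By Vitali's theorem, we can choose $U$ as in Step 3, made of discs of radius at most $s$, with $\mu_0(U)>1-\e$. We apply \eqref{str} to $z=a\cdot(H-F)$ and use the Poincar\'e inequality on each disc. This gives
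\[
|b|\le C(s+\sqrt d)\,\|\nabla(F-H)\|_2.
\]
So $H$ is admissible if $s$ is small and $n$ is large. We fix such a set $U$.

Along a subsequence, $e\to e_0$ locally uniformly in $U$. We use \eqref{key} with $t\psi$, for a fixed $\psi\in C_c^\infty(U)$, and let $n\to\infty$ and then $t\to0^\pm$. This shows that $\La\mu_0$ has density $e_0$ in $U$. Hence there are a compact set $K$ and an open set $V$ such that
\[
K\subset V\Subset U\cap\{e_0>0\},\qquad\mu_0(\operatorname{int}K)>1-\e.
\]
For large $n$ we have $c\le e\le C$ on $V$, and so $|\cB\cap V|\le Cd$.

Let $J_0$ be the set of holes whose boundary meets $K$, and let $r_j$ be the radius of $B_j$. Then $\sum_{J_0}m_j\ge1-\e$. Since the holes are round, $|B_j\cap V|\ge c\min(r_j^2,1)$ for $j\in J_0$. Therefore
\[
\sum_{j\in J_0}r_j^2\le Cd.
\]
Put $r_*=(\ln n)^2/n$ and $S=\{j\in J_0:r_j>r_*\}$. Then $\#S\le Cn(\ln n)^{-3}$. For $j\in S$ take a cut-off function equal to $1$ on $B_j$, supported in the disc of twice the radius, and of bounded energy. Applying \eqref{str} to the maximum of these functions, we get
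\[
\sum_{j\in S}m_j\le Cd+C\sqrt{d\,\#S}\le\frac C{\ln n}.
\]
Thus $J:=J_0\setminus S$ satisfies $\sum_Jm_j\ge1-2\e$ for large $n$.

\step{Step 6. Proof of \eqref{upb}.}
For $j\in J$, let $\nu_j$ be the restriction of $\sigma\mu$ to $\pa B_j$, and let $\psi_j\in H^1_0(V)$ solve
\[
-\Delta\psi_j+n\psi_j=\nu_j\quad\text{in }V.
\]
By the maximum principle, $\psi_j\ge0$ and $\int\psi_j\le\sigma m_j/n$. We set $\psi=\sum_J\psi_j$ and
\[
X=\sigma\int\psi\,d\mu,\qquad Y=\sum_{j\in J}\int\psi\,d\nu_j=\int\big(|\nabla\psi|^2+n\psi^2\big).
\]
Then $Y\le X$, and \eqref{str} gives $X\le C/n+C\sqrt{dY}$. Hence $X\le Cd$. Since $e\le C\le n$ on $V$, \eqref{key} yields
\[
D\ge2X-\frac Cn-Y-Cd^2\ge Y-\frac Cn.
\]
By positivity, $Y\ge\sum_J\int\psi_j\,d\nu_j$. Moreover, for every nonzero $z\in H^1_0(V)$, the Cauchy-Schwarz inequality gives
\[
\int\psi_j\,d\nu_j\ge\frac{\big(\int z\,d\nu_j\big)^2}{\int(|\nabla z|^2+nz^2)}.
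\]
We choose the logarithmic cut-off which equals $1$ on $B(x_j,r_*)$ and vanishes outside $B(x_j,n^{-1/2})$. The numerator is $\sigma^2m_j^2$, and the denominator is $(4\pi+o(1))/\ln n$, uniformly in $j$. This proves \eqref{upb}.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{t1} and \ref{t2}]
Let $\bar\sigma_1(h_n)=\Sigma_1(N_n)+o(d)$. By Proposition \ref{low}, $D\le(\frac{\La^2}{4\pi}+o(1))d$. So Proposition \ref{up} applies to every subsequence. Since $n\sum_Jm_j^2\ge(1-2\e)^2$ and $\e$ is arbitrary, we get $D/d\to\La^2/4\pi$. This is Theorem \ref{t1}.

Now \eqref{upb} gives $n\sum_Jm_j^2\le1+o(1)$. Put $\tilde m_j=m_j$ for $j\in J$ and $\tilde m_j=0$ otherwise. Then
\[
\Big(\sum_j\Big|\tilde m_j-\frac1n\Big|\Big)^2\le n\sum_j\tilde m_j^2-2\sum_j\tilde m_j+1\le4\e+o(1).
\]
Hence $\sum_j|m_j-\frac1n|\le2\sqrt\e+2\e+o(1)$, and Theorem \ref{t2} follows.
\end{proof}

\section{The Kirchhoff-Routh function with unequal strengths}\label{s5}

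In this section and the next, $M=\Sp^2$, $\rho=\frac1{4\pi}$, and the radius of a circle means its Euclidean radius. For measures $\alpha,\beta$ we write
\[
\mathcal L(\alpha,\beta):=\iint\ln\frac1{|x-y|}\,d\alpha(x)\,d\beta(y),
\]
and we identify a point with its Dirac mass. The Green function of the sphere is $\frac1{2\pi}(\ln\frac1{|x-y|}-I)$. So every probability measure $\mu$ of finite energy satisfies
\begin{equation}\label{en}
2\pi\|\mu-\rho\|_*^2=\mathcal L(\mu,\mu)-I\ge0.
\end{equation}

Let $\varsigma$ be the uniform probability measure on the boundary of a cap with center $p$, angular radius $\theta\le\frac\pi2$ and radius $\delta=\sin\theta$. Since $\Delta_y\ln\frac1{|x-y|}=\frac12-2\pi\delta_x$, Newton's theorem takes the form
\begin{equation}\label{new}
\mathcal L(x,\varsigma)\le\mathcal L(x,p)-\ln\cos\frac\theta2\le\mathcal L(x,p)+C\delta^2.
\end{equation}
We also have $\mathcal L(p,\varsigma)\le\ln\frac1\delta$ and $\mathcal L(\varsigma,\varsigma)=\ln\frac1\delta$. No probability measure on the same circle has smaller energy than $\varsigma$.

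We first extend the lower bound in Theorem C to nearly equal strengths.

\begin{lem}\label{round}
Suppose that $m_j>0$, $\sum_jm_j=1$ and $n\sum_j(m_j-\frac1n)^2\to0$. Then
\[
\min_x\KR(m,x)\ge\frac{C_{\log}-o(1)}n.
\]
\end{lem}

\begin{proof}
Fix $\eta\in(0,\frac12)$, and put
\[
n'=\lceil(1+\eta)n\rceil,\qquad J=\{j:m_j\ge1/n'\},\qquad k_0=n'-\#J,\qquad\delta=\eta n^{-1/2}.
\]
By the assumption, $\#J=n-o(n)$, so $k_0=(\eta+o(1))n$. Set $\omega_j=m_j-1/n'$ for $j\in J$ and $\omega_j=m_j$ otherwise. Let $\varsigma_j^\delta$ be the uniform probability measure on the circle of radius $\delta$ around $x_j$. The positive measure $\omega=\sum_j\omega_j\varsigma_j^\delta$ has mass $k_0/n'$ and no atoms.

Take a surjective curve $\gamma:[0,1]\to\Sp^2$ which is H\"older continuous with exponent $\frac12$. We lift $\omega$ to $[0,1]$ by $x\mapsto\min\gamma^{-1}(x)$, and cut $[0,1]$ into $k_0$ intervals of equal mass. This gives
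\[
\omega=\frac1{n'}\sum_{k=1}^{k_0}\pi_k,
\]
where the $\pi_k$ are probability measures whose supports have diameters $t_k$ with $\sum_kt_k^2\le C$. By concavity,
\[
-\sum_k\mathcal L(\pi_k,\pi_k)\le\sum_k\ln t_k\le\frac{k_0}2\ln\frac C{k_0}.
\]

Choose independent random points $Y_k$ with laws $\pi_k$. Together with the $x_j$, $j\in J$, they form a configuration of $n'$ points. Its expected energy is at least $\cE(n')$, that is,
\[
\frac{\cE(n')}{n'^2}\le\frac1{n'^2}\sum_{\substack{i,j\in J\\ i\ne j}}\mathcal L(x_i,x_j)+\frac2{n'}\sum_{j\in J}\mathcal L(x_j,\omega)+\mathcal L(\omega,\omega)-\frac1{n'^2}\sum_k\mathcal L(\pi_k,\pi_k).
\]
By \eqref{new}, the first three terms on the right are at most
\[
\sum_{i\ne j}m_im_j\mathcal L(x_i,x_j)+\Big(\sum_jm_j^2-\frac{\#J}{n'^2}\Big)\ln\frac1\delta+C\delta^2.
\]
We now use $\#J=n'-k_0$, $\ln\frac1\delta=\frac12\ln n+\ln\frac1\eta$ and Theorem C for $\cE(n')$. We obtain
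\[
\KR(m,x)+\ln\frac1\eta\sum_jm_j^2\ge\frac1{n'}\Big(C_{\log}+\ln\frac1\eta-\frac12\ln\frac{n'}n-o(1)\Big)-\frac{k_0}{n'^2}\ln\frac C{\delta\sqrt{k_0}}-C\delta^2.
\]
Since $\sum_jm_j^2=(1+o(1))/n$, it follows that
\[
n\,\KR(m,x)\ge C_{\log}-C\eta\ln\frac1\eta-o(1),
\]
where $C$ is independent of $\eta$ and $o(1)$ is independent of $x$. Letting $\eta\to0$ ends the proof.
\end{proof}

Now we turn to the energy $\cF$ in \eqref{F}. We set
\[
D_n:=\frac{32\pi}n\Big(\frac12\ln n+C_{\log}+I\Big).
\]

\begin{prop}\label{Fl}
Suppose that $\cF(\Om,\mu)\le D_n+C/n$. Then
\[
\sum_j\Big(m_j-\frac1n\Big)^2\le\frac C{n\ln n},
\]
and there are points $p_j\in\pa B_j$ such that
\begin{equation}\label{Fineq}
\cF(\Om,\mu)\ge D_n+32\pi\Big(\KR(m,p)-\frac{C_{\log}}n\Big)+4\pi\sum_j(r_j-2m_j)^2.
\end{equation}
In particular, $\cF(\Om,\mu)\ge D_n-o(1/n)$.
\end{prop}

\begin{proof}
We have $|\cB|+\|\mu-\rho\|_*^2\le Cd$. So $B_j$ lies in a cap of radius $C\sqrt d$. Testing $\mu-\rho$ with a cut-off function of that cap, we get $m_j\le C\sqrt d$.

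Let $\mu_j$ be the restriction of $\mu$ to $\pa B_j$. The sum $\sum_{i\ne j}\mathcal L(\mu_i,\mu_j)$ is the expectation of $\sum_{i\ne j}m_im_j\mathcal L(p_i,p_j)$, for independent points $p_j$ with laws $\mu_j/m_j$. We fix points $p_j\in\pa B_j$ for which the latter sum is at most its expectation, and we put
\[
T:=\sum_{i\ne j}m_im_j\mathcal L(p_i,p_j)-I.
\]
Since $\mathcal L(\mu_j,\mu_j)\ge m_j^2\ln\frac1{r_j}$ and $|B_j|\ge\pi r_j^2$, \eqref{en} gives
\begin{equation}\label{F1}
\frac{\cF}{32\pi}\ge T+\sum_j\Big(m_j^2\ln\frac1{r_j}+\frac{r_j^2}8\Big)\ge T+\sum_jm_j^2\Big(\ln\frac1{m_j}+I\Big)+\frac18\sum_j(r_j-2m_j)^2.
\end{equation}
The second inequality is $-\ln t\ge1-t$ with $t=r_j/(2m_j)$.

Next we use Onsager's smearing argument \cite{On}. We spread the mass $m_j$ over the circle of radius $\sqrt{m_j}$ around $p_j$. Then \eqref{en} and \eqref{new} give
\[
T\ge-\sum_jm_j^2\Big(\frac12\ln\frac1{m_j}+C\Big).
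\]
Hence $\sum_j\phi(m_j)\le\frac{\ln n}{2n}+\frac Cn$, where $\phi(t)=t^2(\frac12\ln\frac1t-C)$. On $(0,C\sqrt d\,]$ we have $\phi''\ge\frac14\ln n$. As $\sum_jm_j=1$, Taylor's formula at $\frac1n$ yields
\[
\frac{\ln n}{2n}-\frac Cn+\frac{\ln n}8\sum_j\Big(m_j-\frac1n\Big)^2\le\frac{\ln n}{2n}+\frac Cn.
\]
This is the first claim. It implies $\max_jm_j=o(n^{-1/2})$.

Finally, $T=\KR(m,p)-\frac12\ln n\sum_jm_j^2$, and the function $t^2(\ln\frac1{t\sqrt n}+I)$ is convex on $(0,cn^{-1/2})$. Jensen's inequality gives
\[
\sum_jm_j^2\Big(\ln\frac1{m_j\sqrt n}+I\Big)\ge\frac1n\Big(\frac12\ln n+I\Big).
\]
Inserting this into \eqref{F1}, we get \eqref{Fineq}. The last assertion follows from Lemma \ref{round}.
\end{proof}

\section{The expansion in genus zero}\label{s6}

Put $L=\lfloor n^{1/10}\rfloor$, and let $\Pi$ be the projection onto the spherical harmonics of degrees $1,\dots,L$. We note that
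\begin{equation}\label{L}
L^3d^{3/2}+L^{-1}d+d^{7/6}=o(1/n).
\end{equation}
Suppose that $\xi=\mu-\rho$ satisfies $\|\xi\|_*^2\le Cd$, and define $\varphi$ by $\varphi\rho=-\Pi\xi$. The Bernstein inequalities give $\|\varphi\|_{C^1}\le CL^3\sqrt d\to0$. By Lemma \ref{rw}, the measure $\mu':=\mu^\varphi$ satisfies
\begin{equation}\label{mup}
\|\mu'-\rho-(1-\Pi)\xi\|_*\le CL^3d.
\end{equation}
Hence, by \eqref{L},
\begin{equation}\label{Fp}
\cF(\Om,\mu')=\cF(\Om,\mu)-64\pi^2\|\Pi\xi\|_*^2+o(1/n).
\end{equation}

\subsection{Holes at the minimizers of the logarithmic energy}

\begin{prop}\label{low0}
It holds $\Sigma_1(N_n)\ge8\pi-D_n-o(1/n)$.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_n$ attain $\cE(n)$. Their mutual distances are at least $cn^{-1/2}$, see \cite{RSZ}. We take holes of radius $2/n$ at these points, and $\mu=\frac1n\sum_j\varsigma_j$. By \eqref{en}, \eqref{new} and Theorem C,
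\[
\cF(\Om,\mu)\le32\pi\Big(\frac{\cE(n)}{n^2}-I+\frac1n\ln\frac n2\Big)+\frac{16\pi}n+\frac C{n^2}=D_n+o(1/n).
\]
So the pair is regular. Here $\lambda=8\pi$, and $E$ consists of the linear functions.

We pass to the regular measure $\mu'$, with potential $\psi'$ and quadratic form $A'$. By \eqref{Fp}, $\cF(\Om,\mu')\le D_n+o(1/n)$. By \eqref{mup}, $\|\psi'\|_2\le CL^{-1}\sqrt d$. Since $f^2$ has degree at most two, \eqref{mup} also gives $A'(f)=O(L^3d)$ for normalized $f$. The average of $A'$ over the three normalized coordinate functions is
\[
\|\nabla\psi'\|_2^2+4|\cB|=\cF(\Om,\mu').
\]

Every trace-free quadratic form on $E$ equals $f\mapsto\lambda\int\varphi_1f^2\rho$ for a unique spherical harmonic $\varphi_1$ of degree two. So we can choose $\varphi_1$, with $\|\varphi_1\|_{C^1}\le CL^3d$, such that
\[
A'(f)+\lambda\int\varphi_1f^2\rho=\cF(\Om,\mu')\quad\text{for all normalized }f.
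\]
We replace $\mu'$ by $\mu''=(\mu')^{\varphi_1}$. By Lemma \ref{rw}, $\mu''-\mu'=\varphi_1\rho+O(L^3d^{3/2})$ in the norm $\|\cdot\|_*$. In particular, the potential changes by $O(L^3d)$ in $H^1$. Hence the new quadratic form and potential satisfy
\[
A''(f)=\cF(\Om,\mu')+O(L^3d^{3/2}),\qquad\|\psi''\|_2\le CL^{-1}\sqrt d.
\]
Proposition \ref{exp} and \eqref{L} now give the claim.
\end{proof}

\subsection{Arbitrary holes}

\begin{prop}\label{up0}
Suppose that $\int x\,d\mu=0$ and $D:=8\pi-\sigma(\Om,\mu)\le Cd$. Then $\xi=\mu-\rho$ satisfies $\|\xi\|_*^2\le Cd$, and
\[
D\ge\cF(\Om,\mu)-32\pi^2\|\Pi\xi\|_*^2-o(1/n).
\]
\end{prop}

\begin{proof}
Put $\beta=|\cB|$ and $\kappa=\beta/4\pi$. Taking $u=x$ in \eqref{P}, we get $2\beta\le D$. Let $\zeta$ solve
\[
\Delta\zeta=2(1_\cB-\kappa).
\]
For $\psi\in H^1(\Sp^2)$ of mean zero, we use the test map
\[
u=(1+\psi)x+\nabla\zeta.
\]
Its tangential part is a trial field of the kind used by Hashin and Shtrikman \cite{HS}. Since $\int x\,d\mu=0$ and $x\cdot\nabla\zeta=0$, we have
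\[
\Var_\mu(u)\ge1+2\int\psi\,d\mu=1+2\int\psi\,d\xi.
\]
A direct computation gives
\[
|\nabla u|^2=|\nabla\psi|^2+2(1+\psi)^2+2(1+\psi)\Delta\zeta-2\nabla\psi\cdot\nabla\zeta+|\nabla^2\zeta|^2+|\nabla\zeta|^2.
\]
By Bochner's formula,
\[
\int_{\Sp^2}\big(|\nabla^2\zeta|^2+|\nabla\zeta|^2\big)=\int_{\Sp^2}(\Delta\zeta)^2=4\beta(1-\kappa).
\]
On $\cB$ we have $|\nabla^2\zeta|^2\ge\frac12(\Delta\zeta)^2=2(1-\kappa)^2$. Hence
\[
\int_\Om\big(|\nabla^2\zeta|^2+|\nabla\zeta|^2\big)\le2\beta.
\]
Moreover, $\Delta\zeta=-2\kappa$ on $\Om$, so $\int_\Om\Delta\zeta=-2\beta(1-\kappa)$. The Sobolev inequality gives
\[
\|\nabla\zeta\|_2\le C\beta^{3/4},\qquad\Big|\int_\Om\psi\Big|=\Big|\int_\cB\psi\Big|\le C\beta^{3/4}\|\nabla\psi\|_2.
\]
Inserting these estimates into \eqref{P}, we obtain
\begin{equation}\label{key0}
2\sigma\int\psi\,d\xi-\int_{\Sp^2}\big(|\nabla\psi|^2+2\psi^2\big)+4\beta\le D+Cd^{3/4}\|\nabla\psi\|_2+Cd^2.
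\end{equation}

Since $2\int\psi^2\le\int|\nabla\psi|^2$, taking the supremum over $\|\nabla\psi\|_2=\sqrt d$ gives $\|\xi\|_*\le C\sqrt d$. We then choose $\psi=8\pi(-\Delta+2)^{-1}\xi$ in \eqref{key0}, and find
\[
64\pi^2\big\langle\xi,(-\Delta+2)^{-1}\xi\big\rangle+4\beta\le D+Cd^{5/4}.
\]
Expanding in spherical harmonics, we have
\[
\big\langle\xi,(-\Delta+2)^{-1}\xi\big\rangle\ge\frac12\|\Pi\xi\|_*^2+\big(1-2L^{-2}\big)\|(1-\Pi)\xi\|_*^2.
\]
The claim follows from \eqref{L}.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{t3} and \ref{t4}]
Let $\bar\sigma_1(h_n)=\Sigma_1(N_n)+o(1/n)$, and normalize the corresponding pair by $\int x\,d\mu=0$. By Proposition \ref{low0}, $D\le D_n+o(1/n)$. By Proposition \ref{up0} and \eqref{Fp},
\[
D\ge\cF(\Om,\mu')+32\pi^2\|\Pi\xi\|_*^2-o(1/n).
\]
So Proposition \ref{Fl} applies to $\mu'$, and gives $\cF(\Om,\mu')\ge D_n-o(1/n)$. Hence $D=D_n+o(1/n)$, which is Theorem \ref{t3}.

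The same inequalities give $\|\Pi\xi\|_*^2=o(1/n)$. By \eqref{Fp}, $\cF(\Om,\mu)=D_n+o(1/n)$. We now apply Proposition \ref{Fl} to $\mu$ itself. This gives the estimate for the $m_j$. Then \eqref{Fineq} and Lemma \ref{round} show that
\[
\sum_j(r_j-2m_j)^2=o(1/n),\qquad\frac{C_{\log}-o(1)}n\le\min_x\KR(m,x)\le\KR(m,p)\le\frac{C_{\log}+o(1)}n.
\]
This proves Theorem \ref{t4}.
\end{proof}

\appendix

\section{Basic estimates on a perforated surface}\label{app}

Here we prove Proposition \ref{exp}. Correctors of this kind are classical in the theory of perforated domains, and related ones are used in \cite{GL,KS2}. We keep the notation of Section \ref{s3}, and put
\[
\xi=\mu-\rho,\qquad\eta=\|\psi\|_2+d^{2/3}.
\]
Note that $\eta\le C\sqrt d$.

\begin{lem}\label{psi}
For a regular pair and every $z\in H^1(M)$, it holds
\[
\|\psi\|_\infty\le Cd^{1/3},\qquad\Big|\int z^2\,d\xi\Big|\le Cd^{1/3}\|z\|_{H^1}^2,\qquad\int\psi^2\,d\mu\le C\eta^2,\qquad\int_\cB|\nabla\psi|^2\le\frac{Cd}n.
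\]
\end{lem}

\begin{proof}
We represent $\psi$ by the Green function. At any point, the nearest circle contributes at most $Cm_j/r_j\le C$ to $|\nabla\psi|$, by \eqref{ell}. The other circles contribute at most $\frac Cn\sum_i\operatorname{dist}(\cdot,x_i)^{-1}\le C$, by the separation of the centers. So $\|\nabla\psi\|_\infty\le C$. Interpolating with $\|\nabla\psi\|_2^2\le Cd$, we get $\|\nabla\psi\|_3\le Cd^{1/3}$. This gives the first estimate.

The second estimate follows from $\lambda\int z^2\,d\xi=2\int z\nabla z\cdot\nabla\psi$ and H\"older's inequality. The same identity with $z=\psi$ gives $\int\psi^2\,d\mu\le C\|\psi\|_2^2+Cd^{4/3}$.

Finally, $\psi-\ell_j$ has bounded Laplacian in $\{|y|<R\}$, and $\ell_j$ is constant on $B_j$. The interior gradient estimate yields
\[
\sup_{B_j}|\nabla\psi|^2\le Cn\int_{\{|y|<R\}}\big(|\nabla\psi|^2+|\nabla\ell_j|^2\big)+\frac Cn.
\]
Multiplying by $|B_j|\le Cn^{-2}$ and summing over $j$, we get the last estimate.
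\end{proof}

For $f\in E$, we correct $f$ by the potential of the vortices and by one dipole at each hole. Let $a_j$ be the gradient of $f$ at $x_j$ in the coordinate $y$. Let $\chi$ be a smooth cut-off function, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. We define
\[
w_f:=f(1+\psi)+\tau,\qquad\tau:=\sum_j\chi\Big(\frac{|y|}R\Big)\frac{r_j^2}{\max(|y|,r_j)^2}\,a_j\cdot y,
\]
and
\[
B_s(u,z):=\int_\Om\nabla u\cdot\nabla z-s\int uz\,d\mu.
\]

\begin{lem}\label{quasi}
For normalized $f\in E$ and $z\in H^1(M)$, it holds
\[
|B_\lambda(w_f,z)|\le C\eta\|z\|_{H^1},\qquad B_\lambda(w_f,w_f)=-A(f)+O(\eta\sqrt d),\qquad\int w_f^2\,d\mu=1+O(\sqrt d).
\]
\end{lem}

\begin{proof}
We have $\|\tau\|_\infty\le C/n$, $\|\tau\|_1\le Cn^{-3/2}$ and $\|\nabla\tau\|_2^2\le C/n$. Hence $\|w_f-f\|_{H^1}\le C\sqrt d$. Together with Lemma \ref{psi} and $\|\xi\|_*\le C\sqrt d$, this gives the third estimate.

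Put $w_0=f(1+\psi)$. The equations for $f$ and $\psi$ give
\[
\int_M\nabla w_0\cdot\nabla z-\lambda\int w_0z\,d\mu=\lambda\int zf\psi\rho+2\int\psi\operatorname{div}(z\nabla f)-\lambda\int zf\psi\,d\mu.
\]
By Lemma \ref{psi}, the right-hand side is $O(\eta)\|z\|_{H^1}$, and
\begin{equation}\label{hole}
\|\nabla w_0-\nabla f\|_{L^2(\cB)}\le Cd^{5/6}.
\end{equation}
The function $\tau$ is harmonic for $r_j<|y|<R/2$. Its derivative on $\pa B_j$, along the outer normal of $\Om$, is $a_j\cdot y/|y|$. For $R/2<|y|<R$, its Laplacian is odd in $y$ and of order $r_j^2R^{-3}$. Green's formula and the Poincar\'e inequality on these annuli therefore give
\[
\int_\Om\nabla\tau\cdot\nabla z=\int_\cB\nabla f\cdot\nabla z+O(1/n)\|\nabla z\|_2.
\]
Also $\int\tau z\,d\mu=O(1/n)\|z\|_{H^1}$. Adding these estimates, the integrals over $\cB$ cancel up to \eqref{hole}, and we get the first claim.

It follows that $B_\lambda(w_f,w_f)=B_\lambda(w_f,f)+O(\eta\sqrt d)$. By the equation for $f$,
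\[
B_\lambda(w_f,f)=-\lambda\int fw_f\,d\xi-\int_\cB\nabla f\cdot\nabla w_f.
\]
We have
\[
\lambda\int f^2\psi\,d\xi=\int\nabla(f^2\psi)\cdot\nabla\psi=\int f^2|\nabla\psi|^2+O(\eta\sqrt d).
\]
Since $\tau$ has mean zero on each circle, $\int f\tau\,d\xi=O(n^{-3/2})$. Finally, $\tau=a_j\cdot y$ on $B_j$, so \eqref{hole} gives
\[
\int_\cB\nabla f\cdot\nabla w_f=2\int_\cB|\nabla f|^2+O(d^{4/3}).
\]
This proves the second claim.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{exp}]
For $z\in H^1(\Om)$, let $\hat z$ be its harmonic extension to the holes. Since the doubled holes are disjoint, $\|\nabla\hat z\|_2^2\le C\int_\Om|\nabla z|^2$. Set
\[
Z:=\Big\{z\in H^1(\Om):\ \int\hat z\phi\rho=0\ \text{ for all }\phi\in\R\oplus E\Big\}.
\]
We have $\hat w_f\to f$ in $H^1(M)$, uniformly for normalized $f$. So, for large $n$, the sum $\{w_f:f\in E\}+Z$ is direct and has codimension at most one in $H^1(\Om)$.

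Let $\lambda'>\lambda$ be the next eigenvalue of $-\Delta f=\lambda\rho f$. Consider a sequence $z\in Z$ with $\int_\Om|\nabla z|^2=1$. Along a subsequence, $\hat z$ converges weakly in $H^1(M)$ to a function $z_0$ orthogonal to $\R\oplus E$. Since $|\cB|\to0$, we have $\|\nabla z_0\|_2\le1$. By Lemma \ref{psi},
\[
\int z^2\,d\mu\to\int z_0^2\rho\le\frac1{\lambda'}.
\]
Hence there is $c>0$ such that, for large $n$ and $s\le\frac12(\lambda+\lambda')$,
\begin{equation}\label{coer}
B_s(z,z)\ge c\|\hat z\|_{H^1}^2\quad\text{for all }z\in Z.
\end{equation}

Let $A_0$ be the maximum of $A$ over normalized $f$. Since $\lambda\int f^2\,d\xi=-\int\psi\Delta(f^2)$, we have $|A_0|\le C\eta$. We take
\[
s=\lambda-A_0-C_1\eta\sqrt d,
\]
with $C_1$ to be fixed. For normalized $f$, $z\in Z$ and large $n$, Lemma \ref{quasi} gives
\[
B_s(w_f,w_f)\ge(C_1-C)\eta\sqrt d,\qquad|B_s(w_f,z)|\le C\eta\|\hat z\|_{H^1},
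\]
with $C$ independent of $C_1$. By \eqref{coer} and $\eta\le C\sqrt d$,
\[
B_s(w_f+z,w_f+z)\ge(C_1-C)\eta\sqrt d-C\eta^2\ge0
\]
if $C_1$ is large. Thus $B_s$ is nonnegative on a subspace of codimension at most one. By the min-max principle, $\sigma(\Om,\mu)\ge s$.
\end{proof}

\end{document}
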